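\documentclass{article}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cv}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\title{The exact range of error of the optimal weighted majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berend and Kontorovich showed that the optimal weighted majority of independent experts errs with probability between roughly $e^{-2\Phi}$ and $e^{-\Phi/2}$, where $\Phi$ is the committee potential. We determine, for every $\Phi$, the exact set of values that this probability can take. The best committee is a single expert. The worst case undergoes a phase transition at $\Phi=3$. Below this value, it is attained by an even number of equally competent experts. From this value on, it is the Gaussian tail at $\sqrt\Phi$, which is approached but never attained. We also sharpen the known bounds that use the individual competences.
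\end{abstract}

\section{Introduction}

A committee of $n$ experts is asked about an unknown sign $Y$, which is uniform on $\{\pm1\}$. Conditionally on $Y$, the answers $X_1,\dots,X_n\in\{\pm1\}$ are independent, and $X_i=Y$ with probability $p_i\in(0,1)$. When the \emph{competences} $p_i$ are known, the probability of a wrong decision is minimized by the rule of \citet{NP},
\[
f^{\mathrm{OPT}}(x)=\sgn\Big(\sum_{i=1}^n w_ix_i\Big),\qquad w_i=\log\frac{p_i}{1-p_i}.
\]
We write $\err=\P(f^{\mathrm{OPT}}(X)\ne Y)$ for this minimum. Ties are broken by a fair coin; counting them as errors would change the exact values studied here.

\citet{BK13} introduced the \emph{committee potential} $\Phi=\sum_i(p_i-\frac12)w_i$. Their main theorem states that
\begin{equation}\label{eq:BK}
\frac{3}{4[1+\exp(2\Phi+4\sqrt\Phi)]}\le\err\le e^{-\Phi/2},
\end{equation}
and they asked whether some function of $\Phi$ matches $\err$ up to constant factors. Behind this lies a more basic question: which error probabilities are compatible with a given potential?

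\paragraph{Main results.}
Theorem~\ref{thm:main} answers this question for every $\Phi>0$, with no restriction on the size of the committee or on the competences. Let $Q$ be the upper tail of the standard normal law. We show that
\[
\err<Q(\sqrt\Phi)\quad\text{for all committees of potential }\Phi
\qquad\Longleftrightarrow\qquad\Phi\ge3,
\]
and that in this range the bound cannot be lowered. For $\Phi<3$, the largest error is attained by $2k$ equal experts. One can take $k=1$ when $\Phi\le3/2$, while $k\to\infty$ as $\Phi\uparrow3$. The smallest error is always that of a single expert.

For large $\Phi$, the two ends of the range are asymptotic to $e^{-2\Phi}$ and $e^{-\Phi/2}/\sqrt{2\pi\Phi}$. In particular, no function of $\Phi$ matches $\err$ up to constants. If the individual competences may be used, more can be said: Theorem~\ref{thm:inst} gives explicit bounds whose ratio stays bounded whenever the weights do.

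\section{Background and related work}

The journal version of \eqref{eq:BK} \citep{BK15} adds that the constants $2$ and $\frac12$ in the exponents are asymptotically tight. Later improvements are phrased in terms of
\[
Z=\prod_{i=1}^n2\sqrt{p_i(1-p_i)},\qquad\sigma=\tfrac12\|w\|_2 .
\]
Work of \citet{GLZ}, \citet{MTJ} and \citet{KA} led to
\begin{equation}\label{eq:KA}
\tfrac12Ze^{-\sigma}\le\err\le\tfrac12Z ,
\end{equation}
with the constant on the left due to the last of these papers. In terms of the potential, the upper bound gives $\frac12e^{-\Phi/2}$. \citet{ZL} found the order of the polynomial prefactor in the Chernoff bound for general product measures, under boundedness assumptions. Recently \citet{Sm} and \citet{AKVZ} characterized the total variation distance between product measures up to constants. In our setting that distance is $1-2\err$, so their results do not determine the order of $\err$ when it is small.

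Our starting point, a Fourier integral followed by an inequality between means, is the method of \citet{Haa} for the best constants in the Khintchine inequality. That two equal coefficients are extremal there for the first moment is the theorem of \citet{Sz}. Our comparison with the Gaussian tail uses the change of variable with which \citet{Wal} bounded Student tails. Lemma~\ref{lem:amgm} extends a two-variable inequality of \citet{KM}. The lower bound in Theorem~\ref{thm:main} is a standard data-processing argument \citep[cf.][]{Gil}, which we include to complete the picture. The new part is the upper bound.

\section{Known competences: the exact range}

Experts with $p_i=\frac12$ may be discarded, and those with $p_i<\frac12$ may be negated, without changing $\err$ or $\Phi$. We therefore assume that $a_i:=w_i/2>0$. Then
\[
\Phi=\sum_i\phi(a_i),\qquad\phi(a):=a\tanh a .
\]
Put $\alpha=\phi^{-1}$. A single expert of potential $y$ errs with probability
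\[
q(y)=\frac1{1+e^{2\alpha(y)}} .
\]
In a committee of $2k$ equal experts, breaking ties by a coin is equivalent to dropping a random expert. If the total potential is $\Phi$, the error is thus
\[
M_k(\Phi)=\P\big(\mathrm{Bin}(2k-1,\,q(\Phi/2k))\ge k\big).
\]
Define $U(\Phi)=\sup_{k\ge1}M_k(\Phi)$.

\begin{theorem}\label{thm:main}
Let $\Phi>0$.
\begin{itemize}
\item[(i)] Every committee of potential $\Phi$ satisfies $\err\le U(\Phi)$. Moreover,
\[
U(\Phi)=\begin{cases}
\displaystyle\max_{1\le k\le\lceil2/(3-\Phi)\rceil}M_k(\Phi)>Q(\sqrt\Phi),&\Phi<3,\\[2ex]
Q(\sqrt\Phi),&\Phi\ge3,
\end{cases}
\]
and $U(\Phi)=M_1(\Phi)=q(\Phi/2)$ for $\Phi\le3/2$.
\item[(ii)] Every committee of potential $\Phi$ satisfies $\err\ge q(\Phi)$.
\item[(iii)] The set of values of $\err$ over all committees of potential $\Phi$ is $[q(\Phi),U(\Phi)]$ if $\Phi<3$, and $[q(\Phi),Q(\sqrt\Phi))$ if $\Phi\ge3$.
\end{itemize}
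\end{theorem}

\begin{remark}
By (iii), $M_k(3)<Q(\sqrt3)$ for each $k$. By continuity, no fixed $k$ is extremal for $\Phi$ just below $3$. The size of the worst committee therefore changes infinitely often as $\Phi\uparrow3$.
\end{remark}

To prove (i), we bound $\err$ by an average of the errors of homogeneous committees whose sizes are arbitrary real numbers. This settles the cases $\Phi\ge3$ and $\Phi\le3/2$. In between, a fractional size can be worse than every even size. There we show that the slack in the averaging step covers the excess.

\subsection{Proof of Theorem~\ref{thm:main}(i): committees of fractional size}

Let $S=\sum_ia_i\varepsilon_i$, where the $\varepsilon_i$ are independent uniform signs, and let $\mu(dt)=dt/(2\pi(1+t^2))$. We have $Z=\prod_i\sech a_i$ and $\P(X=x\mid Y=\pm1)=2^{-n}Ze^{\pm a\cdot x}$. Since $\int\cos(xt)\,d\mu=\frac12e^{-|x|}$,
\begin{equation}\label{eq:fourier}
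\err=\frac Z2\,\E e^{-|S|}=\int_\R\prod_i\frac{\cos a_it}{\cosh a_i}\,d\mu(t).
\end{equation}

We shall use the classical expansion $|\cos x|^{2r}=\sum_{j\in\mathbb Z}c_j(r)e^{2\mathrm{i}jx}$, which converges absolutely for $r>0$. Here $c_{-j}=c_j$ and
\begin{equation}\label{eq:coef}
c_0(r)=\frac{\Gamma(r+\frac12)}{\sqrt\pi\,\Gamma(r+1)},\qquad c_{j+1}=\frac{r-j}{r+j+1}\,c_j .
\end{equation}
The function $\sqrt r\,c_0(r)$ is increasing, by concavity of the digamma function. It equals $\frac12$ at $r=1$ and tends to $1/\sqrt\pi$.

\begin{lemma}\label{lem:student}
For $a,s>0$,
\[
\int_\R\Big|\frac{\cos at}{\cosh a}\Big|^sd\mu(t)=\frac{s\,c_0(s/2)}2\int_a^\infty\sech^su\,du=\frac{\int_a^\infty\sech^su\,du}{\int_\R\sech^su\,du}.
\]
\end{lemma}
\begin{proof}
With $c_j=c_j(s/2)$, put $F(a)=2\int|\cos at|^sd\mu=c_0+2\sum_{j\ge1}c_je^{-2ja}$. By \eqref{eq:coef}, the series for $F'\cosh a-sF\sinh a$ telescopes to $-sc_0\cosh a$. Hence $(F\sech^s)'=-sc_0\sech^s$. Integrating from $a$ to $\infty$ gives the first equality, and $F(0+)=1$ gives the second.
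\end{proof}

Fix $\Phi$, and put $\tau_k=1/(2k)$. For $0<\theta\le\frac12$, let $a=\alpha(\theta\Phi)$ and
\[
g_\theta(t)=\Big|\frac{\cos at}{\cosh a}\Big|^{1/\theta},\qquad h(\theta)=\int_\R g_\theta\,d\mu .
\]
By \eqref{eq:fourier}, $h(\tau_k)=M_k(\Phi)$. One may think of $h(\theta)$ as the error of $1/\theta$ equal experts.

Given a committee, let $\theta_i=\phi(a_i)/\Phi$ be the share of expert $i$. Order the shares so that $\theta_1\ge\theta_2\ge\cdots$, with $\theta_i=0$ for $i>n$. A simple majority of the best $2k-1$ experts shows that
\begin{equation}\label{eq:trivial}
\theta_{2k-1}\ge\tau_k\quad\Longrightarrow\quad\err\le M_k(\Phi).
\end{equation}
If $\theta_1\le\frac12$, then \eqref{eq:fourier} and the AM--GM inequality give
\begin{equation}\label{eq:holder}
\err\le\int\prod_ig_{\theta_i}^{\theta_i}\,d\mu\le\sum_i\theta_ih(\theta_i).
\end{equation}

To study $h$, we use $L=\log\cosh a$ as the independent variable. Put
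\[
y=\phi(a),\qquad N=\frac{2L}y,\qquad R=L-\log\frac{\sinh L}L .
\]
Primes on $y,N,R$, and on $A,P,\Psi$ below, denote derivatives in $L$. In particular, $y'=1+2a/\sinh2a$.

\begin{lemma}\label{lem:elem}
For $0<L\le1$,
\[
N''<0,\qquad\frac{2-L}6\le N'\le\frac13,\qquad1+\frac R3\le N\le1+\frac L3,\qquad\frac{5L}6\le R\le L .
\]
For $L\ge1$, we have $y\ge\frac32$ and $2(2L-y)\ge R$.
\end{lemma}
\begin{proof}
See the Appendix.
\end{proof}

In Lemma~\ref{lem:student}, take $s=1/\theta$ and substitute $\log\cosh u=Lv$. This gives
\[
2h(\theta)=P:=\P(V>1),
\]
where $V>0$ has a density $f(v)$ proportional to $v^{-1/2}e^{-\Psi(v)}$, with
\[
\Psi(v)=Av+\frac12\log\frac{\sinh Lv}{Lv},\qquad A=\Big(\frac1\theta-\frac12\Big)L=\frac{\Phi N-L}2 .
\]
Note that $2\Psi(1)=\Phi N-R$. As $\theta\to0$, we have $L\to0$ and $A\to\Phi/2$. Thus $\Phi V$ converges in law to $\chi^2_1$, and
\begin{equation}\label{eq:limit}
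h(0+)=Q(\sqrt\Phi).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(i): large and small potentials}

\begin{lemma}\label{lem:large}
If $\Phi\ge3$, then $h(\theta)<Q(\sqrt\Phi)$ for $0<\theta\le\frac12$.
\end{lemma}
\begin{proof}
The function $\Psi$ is strictly convex and vanishes at $0$. So $\Psi(v)<\Psi(1)v$ on $(0,1)$, and $\Psi(v)>\Psi(1)v$ on $(1,\infty)$. Replacing $\Psi(v)$ by $\Psi(1)v$ therefore increases $\P(V>1)$, whence $h(\theta)<Q(\sqrt{\Phi N-R})$.

It remains to see that $\Phi(N-1)\ge R$, and we use Lemma~\ref{lem:elem}. For $L\le1$, this follows from $N-1\ge R/3$. For $L\ge1$, we have $\Phi(N-1)=(2L-y)/\theta\ge2(2L-y)\ge R$.
\end{proof}

Now let $\Phi\le3$. Then $y=\theta\Phi\le\frac32$, so $L\le1$, $N\le\frac43$ and
\begin{equation}\label{eq:Lsmall}
L=\tfrac12Ny\le\tfrac23\theta\Phi\le\Phi/3 .
\end{equation}
Write $\cv F=\operatorname{Cov}(\mathbf 1_{\{V>1\}},F(V))$. If $F\le F(1)$ on $(0,1)$ and $F\ge F(1)$ on $(1,\infty)$, then $\cv F\ge0$. This holds in particular for increasing $F$.

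Let $\Lambda(x)=\coth x-1/x$, an increasing function with $0\le\Lambda(x)\le x/3$. Then $\Psi_v:=\partial\Psi/\partial v=A+\frac L2\Lambda(Lv)$ is increasing in $v$ and at least $A$. Integrating the derivatives of $vf(v)$ and $v^2f(v)$ over $(0,\infty)$ and over $(1,\infty)$ gives
\[
\cv{v\Psi_v}=f(1)=\cv{v^2\Psi_v-\tfrac32v}.
\]
Hence $A\cv v\le f(1)$ and $A\cv{v(v-1)}\le\cv{v(v-1)\Psi_v}=\frac32\cv v$. That is,
\begin{equation}\label{eq:stein}
\cv v\le\frac{f(1)}A,\qquad\cv{v^2}\le\Big(1+\frac3{2A}\Big)\cv v .
\end{equation}

\begin{lemma}\label{lem:small}
If $\Phi<3$, then $h$ is strictly increasing on $(0,\min\{\frac12,\frac{3-\Phi}4\}]$. If $\Phi\le\frac32$, it is strictly increasing on $(0,\frac12]$.
\end{lemma}
\begin{proof}
We have $P'=-\cv{\Psi'}$, where
\[
\Psi'=A'v+\tfrac v2\Lambda(Lv),\qquad A'=\tfrac12(\Phi N'-1)\le\tfrac16(\Phi-3).
\]
Since $(x\coth x)''=2x\Lambda(x)/\sinh^2x\le\frac23$, the function $\frac L6v^2-\frac v2\Lambda(Lv)$ is increasing in $v$. By \eqref{eq:stein}, \eqref{eq:Lsmall} and $L/A\le4\theta/3$,
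\[
6P'\ge\Big(3-\Phi-L-\frac{3L}{2A}\Big)\cv v\ge\Big(3-\Phi-2\theta\Big(1+\frac\Phi3\Big)\Big)\cv v .
\]
The right-hand side is positive in the interior of both stated ranges.
\end{proof}

Lemmas~\ref{lem:large} and~\ref{lem:small}, together with \eqref{eq:limit}, give all the formulas for $U$ in the theorem. Now apply \eqref{eq:trivial} with $k=1$ if $\theta_1\ge\frac12$, and \eqref{eq:holder} otherwise. We obtain
\begin{equation}\label{eq:ends}
\err<Q(\sqrt\Phi)\quad(\Phi\ge3),\qquad\qquad\err\le q(\Phi/2)\quad(\Phi\le\tfrac32).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}(i): intermediate potentials}

Throughout this subsection, $\frac32<\Phi<3$. We first bound the excess of a fractional committee over $U(\Phi)$. Define
\[
\omega(\theta)=(\theta-\tau_{k+1})(\tau_k-\theta)\qquad\text{for }\tau_{k+1}\le\theta\le\tau_k,\quad k\ge1.
\]

\begin{lemma}\label{lem:excess}
For $0<\theta\le\frac12$, we have $h(\theta)\le U(\Phi)+\frac3{10}e^{-\Phi/2}\omega(\theta)$.
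\end{lemma}
\begin{proof}
Put $z=\Phi/3\in(\frac12,1)$, so that $L\le z$. Lemma~\ref{lem:elem} gives $N\ge1+R/3\ge1+5L/18$, and therefore
\begin{equation}\label{eq:Abound}
A\ge z\Big(1+\frac{5z}{12}\Big)>0.6,\qquad\frac\Phi2-\Psi(1)\le\frac{R(1-z)}2\le\frac18 .
\end{equation}
Since $(x/\sinh x)^{1/2}\ge1-x^2/12$ and $A/L\ge\frac32$,
\[
\int_0^\infty v^{-1/2}e^{-\Psi}dv\ge\sqrt{\frac\pi A}\Big(1-\frac{L^2}{16A^2}\Big)\ge\frac{35}{36}\sqrt{\frac\pi A}.
\]
Also, $f(v)\le f(1)e^{-A(v-1)}$ for $v\ge1$. Using $\Psi(1)\ge A>0.6$, we get
\begin{equation}\label{eq:Pbound}
P\le\frac{f(1)}A\le\frac{36}{35}\,\frac{e^{-\Psi(1)}}{\sqrt{\pi A}}<\frac12 .
\end{equation}

Differentiating $P$ twice gives $P''=\cv{(\Psi'-\E\Psi')^2}-\cv{\Psi''}$. We estimate the two terms in turn. Let the subscripts $>$ and $<$ denote conditioning on $V>1$ and on $V<1$. The first term equals
\[
P(1-P)\big[\Var_>\Psi'-\Var_<\Psi'+(1-2P)(\E_>\Psi'-\E_<\Psi')^2\big]\ge-P\Var_<\Psi'.
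\]
We have $\Phi N'\ge\max\{\frac32,3L\}(2-L)/6\ge\frac38$, so $-\frac5{16}\le A'\le0$. For $v\le1$, the value $\Psi'(v)$ lies in $[A',\max\{0,A'+\frac16\}]$, an interval of length less than $\frac13$. Thus $\Var_<\Psi'\le\frac1{36}$.

For the second term, put $x=Lv$. Then
\[
\Psi''=A''v+\frac1{2L^2}\Big(1-\frac{x^2}{\sinh^2x}\Big),\qquad A''=\frac\Phi2N''<0 .
\]
The derivative of $\Psi''$ in $v$ is at most $x^2\Lambda(x)/(L\sinh^2x)\le v/3$, so $\cv{\Psi''}\le\frac16\cv{v^2}$. Combining these estimates with \eqref{eq:stein}--\eqref{eq:Pbound}, we find
\[
-P''\le\frac{f(1)}A\Big(\frac7{36}+\frac1{4A}\Big)\le K:=\frac{36\,e^{1/8}e^{-\Phi/2}}{35\sqrt\pi\,z^2}\Big[\frac7{36}\Big(\frac{12}{17}\Big)^{1/2}+\frac14\Big(\frac{12}{17}\Big)^{3/2}\Big].
\]
Here we used that $z^{3/2}(1+5z/12)^{-1/2}$ and $z^{1/2}(1+5z/12)^{-3/2}$ increase on $[0,1]$. Numerically, $K<0.206\,e^{-\Phi/2}/z^2$.

Let $L_0<L_1$ correspond to $\theta=\tau_{k+1}$ and $\theta=\tau_k$. At both points $h\le U(\Phi)$, so between them $h\le U(\Phi)+\frac K4(L-L_0)(L_1-L)$. Finally, $\phi(1.63)>\frac32$ implies $a<1.63$, and hence $y'\ge1+3.26/\sinh3.26>\frac54$. Thus $dL/d\theta=\Phi/y'\le2.4z$. The claim follows because $0.206\cdot2.4^2/4<0.3$.
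\end{proof}

Next we quantify the slack in \eqref{eq:holder}. For a partition of the experts into two sets $I$ and $J$, put $m=\sum_{i\in I}\theta_i$ and $\bar m=\max\{m,1-m\}$.

\begin{lemma}\label{lem:amgm}
For all $x_1,\dots,x_n\ge0$,
\[
\prod_ix_i^{\theta_i}\le\sum_i\theta_ix_i-\frac1{\bar m}\sum_{i\in I,\,j\in J}\theta_i\theta_j(\sqrt{x_i}-\sqrt{x_j})^2 .
\]
\end{lemma}
\begin{proof}
The right-hand side is a convex combination of the $x_i$ and the $\sqrt{x_ix_j}$. The geometric mean with the same weights is the left-hand side.
\end{proof}

The following estimate is the key one. The slack between two experts is \emph{linear} in the difference of their shares, so it can absorb an excess that vanishes only linearly at the points $\tau_k$. For $\theta'<\theta$, put
\[
\vartheta=\min\{\theta,\tfrac14\},\qquad\delta(\theta,\theta')=\sqrt\vartheta\,\min\{\theta-\theta',\vartheta/3\}.
\]

\begin{lemma}\label{lem:sep}
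If $0<\theta'<\theta\le\frac12$ and $\theta'\le\frac14$, then
\[
D:=\int_\R(\sqrt{g_\theta}-\sqrt{g_{\theta'}})^2d\mu\ge\frac3{16}e^{-\Phi/2}\delta(\theta,\theta').
\]
\end{lemma}
\begin{proof}
Let $a=\alpha(\theta\Phi)$, $b=\alpha(\theta'\Phi)$, $r=1/(4\theta')\ge1$, $c_j=c_j(r)$ and $\gamma=(\sech b)^{1/\theta'}$. Then $\sqrt{g_{\theta'}(t)}=\sqrt\gamma\sum_jc_je^{2\mathrm{i}jbt}$, whereas all frequencies of $\sqrt{g_\theta}$ lie in $2a\mathbb Z$. We test the difference against a function that vanishes on $2a\mathbb Z$.

Take any $T>1$ with $T^2\theta'\le\min\{\theta,\frac13\}$. Since $\phi(x)/x^2$ decreases, $T\le a/b$. Let $\xi\not\equiv0$ be continuous, piecewise linear and zero outside $(0,T)$, and put $\chi(x)=\xi(|x|/2b)$. Fourier inversion gives
\[
\frac1{2\pi}\int(\sqrt{g_{\theta'}}-\sqrt{g_\theta})\,\hat\chi\,dt=2\sqrt\gamma\sum_{j\ge1}c_j\xi(j).
\]
By Cauchy--Schwarz and Plancherel, the square of the left-hand side is at most $D\int(\chi^2+\chi'^2)$. We have $\int\chi'^2=b^{-1}\int\xi'^2$, and Wirtinger's inequality gives $\int\chi^2\le(2bT/\pi)^2\int\chi'^2$. Hence
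\[
D\ge\frac{4b\gamma}{1+(2bT/\pi)^2}\,\mathcal E,\qquad\mathcal E:=\frac{\big(\sum_{j\ge1}c_j\xi(j)\big)^2}{\int\xi'^2}.
\]

We simplify the prefactor. Since $\phi(b)\le\frac34$, we have $b<1$ and $\theta'\Phi\le b^2\le\frac43\theta'\Phi$. So $2bT<\pi$, and in this range $b/(1+(2bT/\pi)^2)$ increases with $b$. We may thus replace $b$ by $\sqrt{\theta'\Phi}$. Next, $\gamma=e^{-\Phi N/2}$, with $N$ evaluated at $L=\log\cosh b\le3N/8$. From $N\le1+L/3$ we get $N\le\frac87$. Therefore
\begin{equation}\label{eq:DE}
e^{\Phi/2}D\ge\frac{\sqrt\Phi\,e^{-\Phi/14}}{1+4\Phi/(3\pi^2)}\cdot4\sqrt{\theta'}\,\mathcal E\ge3.6\sqrt{\theta'}\,\mathcal E .
\end{equation}
Indeed, the logarithm of the fraction is concave in $\log\Phi$, and the fraction exceeds $0.91$ at $\Phi=\frac32$ and at $\Phi=3$.

We have $c_0^2\ge1/(4r)=\theta'$. By \eqref{eq:coef},
\[
c_1^2\ge\frac r{4(r+1)^2}\ge\frac{\theta'}{1+12\theta'},\qquad
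\frac{c_j}{c_0}=\prod_{l=1}^j\Big(1-\frac{2l-1}{r+l}\Big)\ge\max\Big\{0,1-\frac{j^2}r\Big\},
\]
the latter for $j\le r+1$. This range includes all $j\le T$, because $T^2\le4r/3$.

Put $x=\sqrt{\theta'/\vartheta}\le1$. Suppose first that $x\ge\frac13$, and let $\xi$ be the tent on $[0,T]$ with apex $\xi(1)=1$. Then $\mathcal E\ge c_1^2(1-1/T)$. Since $12\theta'\le3x^2$, \eqref{eq:DE} yields
\[
e^{\Phi/2}D\ge3.6\,\vartheta^{3/2}\frac{x^3}{1+3x^2}\Big(1-\frac1T\Big).
\]
\begin{itemize}
\item If $x^2\le\frac23$, take $T=1/x$. The logarithm of $x^3(1-x)/(1+3x^2)$ is concave in $\log x$, and the function is at least $\frac1{54}$ at both endpoints. So $e^{\Phi/2}D\ge\vartheta^{3/2}/15\ge\frac3{16}\delta$.
\item If $x^2\ge\frac23$, put $\Delta=\min\{\theta-\theta',\vartheta/3\}$ and define $T$ by $T^2\theta'=\theta'+\Delta\le\frac43\vartheta$. Then $1-1/T\ge\Delta/(2(\theta'+\Delta))\ge3\Delta/(8\vartheta)$, and $x^3/(1+3x^2)>0.18$. So $e^{\Phi/2}D\ge0.24\sqrt\vartheta\,\Delta\ge\frac3{16}\delta$.
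\end{itemize}

Now suppose that $x<\frac13$. Take $T=\lfloor1/x\rfloor\ge3$, and let $\xi$ interpolate the values $j(T-j)$ at the integers $0\le j\le T$. We have
\[
\int\xi'^2=\frac{T(T^2-1)}3=2\sum_j\xi(j),\qquad\sum_jj^2\xi(j)=\frac{3T^2-2}{10}\sum_j\xi(j).
\]
Put $\eta=Tx\in(\frac34,1]$. Since $r\ge x^{-2}$,
\[
\mathcal E\ge\theta'\,\frac{T(T^2-1)}{12}(1-0.3\eta^2)^2\ge\frac2{27}\,\frac{\theta'}{x^3}\,\eta^3(1-0.3\eta^2)^2 .
\]
The function $\eta^3(1-0.3\eta^2)^2$ increases on $[0,1]$ and exceeds $0.29$ at $\frac34$. By \eqref{eq:DE}, $e^{\Phi/2}D\ge0.077\,\vartheta^{3/2}\ge\frac3{16}\delta$.
\end{proof}

The next lemma compares the total excess with the total slack. This is where we use that a committee has a whole number of members.

\begin{lemma}\label{lem:count}
Suppose that $\tau_{k+1}<\theta_1\le\tau_k$. Let $I=\{i:\theta_i>\tau_{k+1}\}$, and let $J$ consist of the other experts. Assume that $|I|\le2k$, and that $|I|=1$ if $k=1$. Then
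\[
\bar m\sum_i\theta_i\omega(\theta_i)\le\frac58\sum_{i\in I,\,j\in J}\theta_i\theta_j\delta(\theta_i,\theta_j).
\]
\end{lemma}
\begin{proof}
For $i\in I$, put $u_i=\theta_i-\tau_{k+1}$. Let $\beta_i=\omega(\theta_i)$ if $k=1$, and $\beta_i=\tau_ku_i$ if $k\ge2$. We claim that
\[
\bar m\sum_{i\in I}\theta_i\omega(\theta_i)\le(1-m)\sum_{i\in I}\theta_i\beta_i .
\]
For $k=1$ this holds because $\bar m=1-m$. For $k\ge2$, pad the list $(\theta_i)_{i\in I}$ with zeros to length $2k$. The sequences $\theta_iu_i$ and $\tau_k-\theta_i$ are oppositely ordered, and the second sums to $1-m$. Chebyshev's sum inequality and $\bar m\le1$ now give the claim.

Also, $m>\tau_{k+1}$ implies $\bar m\le(2k+1)m$. It therefore suffices to prove, for $i\in I$ and $j\in J$, that
\[
G:=\beta_i+(2k+1)\omega(\theta_j)\le\tfrac58\delta(\theta_i,\theta_j).
\]
Put $\ell=\tau_{k+1}-\tau_{k+2}=\tau_{k+1}/(k+2)$ and $\kappa=\min\{\frac14,\frac1{k+2}\}$. Then
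\[
\omega(\theta_j)\le\ell\min\{\tau_{k+1}-\theta_j,\ell/4\},\qquad\beta_i\le\kappa u_i,\qquad(2k+1)\ell\le\kappa .
\]
Thus $G\le\kappa\min\{\theta_i-\theta_j,\,u_i+\ell/4\}$. With $\vartheta=\min\{\theta_i,\frac14\}$, we have $\kappa\le\frac58\sqrt{\tau_{k+1}}\le\frac58\sqrt\vartheta$. It remains to check that $G\le\frac5{24}\vartheta^{3/2}$.
\begin{itemize}
\item For $k\ge3$, we have $u_i+\ell/4\le\theta_i/4+\theta_i/20<\vartheta/3$.
\item For $k=2$, we have $G\le\frac14(\theta_i-\frac5{32})\le\frac3{16}\theta_i^{3/2}$, since $\theta_i\le\frac14$.
\item For $k=1$, we have $G\le\frac1{64}+\frac1{192}<\frac5{192}=\frac5{24}\vartheta^{3/2}$.\qedhere
\end{itemize}
\end{proof}

The case excluded from Lemma~\ref{lem:count} is handled by a direct argument.

\begin{lemma}\label{lem:two}
If $\frac14<\theta_2\le\theta_1<\frac12$, then $\err\le\max\{M_1(\Phi),M_2(\Phi)\}$.
\end{lemma}
\begin{proof}
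See the Appendix.
\end{proof}

We can now finish the proof of (i). By \eqref{eq:trivial}, we may assume that $\theta_{2k-1}<\tau_k$ for all $k$. By Lemma~\ref{lem:two}, we may also assume that $\theta_2\le\frac14$. Choose $k$ with $\tau_{k+1}<\theta_1\le\tau_k$. Since $\theta_{2k+1}<\tau_{k+1}$, the hypotheses of Lemma~\ref{lem:count} hold.

Apply Lemma~\ref{lem:amgm} under the integral in \eqref{eq:holder}, and then Lemmas~\ref{lem:excess} and~\ref{lem:sep}. This gives
\[
\err\le U(\Phi)+e^{-\Phi/2}\Big[\frac3{10}\sum_i\theta_i\omega(\theta_i)-\frac3{16\,\bar m}\sum_{i\in I,\,j\in J}\theta_i\theta_j\delta(\theta_i,\theta_j)\Big].
\]
As $\frac3{10}\cdot\frac58=\frac3{16}$, Lemma~\ref{lem:count} shows that the bracket is nonpositive. \qed

\subsection{Proof of Theorem~\ref{thm:main}(ii) and (iii)}

The Kullback--Leibler divergence between the laws of $X$ given $Y=1$ and given $Y=-1$ is $\sum_i(2p_i-1)w_i=2\Phi$. The optimal rule errs with probability $\err$ under either value of $Y$. The data-processing inequality therefore gives
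\[
2\Phi\ge(1-2\err)\log\frac{1-\err}{\err}=2q^{-1}(\err).
\]
Since $q$ is decreasing, (ii) follows.

Committees of potential $\Phi$ with at most $2k$ members are parametrized by the simplex of shares, on which $\err$ is continuous by \eqref{eq:fourier}. It takes the values $q(\Phi)$ and $M_k(\Phi)$ there, and hence every value in between. Together with (i), (ii) and the strict inequality in \eqref{eq:ends}, this proves (iii). \qed

\section{Known competences: beyond the potential}

The two sides of \eqref{eq:KA} differ by the factor $e^\sigma$. The same tools give bounds that remove this gap when the weights are bounded. Recall that $a_i=|w_i|/2>0$ and $\sigma^2=\sum_ia_i^2$.

\begin{theorem}\label{thm:inst}
Every committee satisfies
\[
\Big(1+\frac{\sqrt2}\sigma\sum_ia_i(e^{a_i}-1)\Big)^{-1}\le\frac{2\err}Z\le\sqrt{\frac2\pi}\;\frac{\sum_ia_i^3\coth a_i}{\sigma^3}.
\]
\end{theorem}

Combined with $\err\le Z/2$, this shows that $\err$ is of order $Z/(1+\sigma)$, with constants depending only on an upper bound for the $|w_i|$. Prefactors of this order appear in \citet{ZL}. The bounds here are explicit and need no assumptions.

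\begin{proof}
By \eqref{eq:fourier}, the middle term is $E:=\E e^{-|S|}$. Put $s_i=\sigma^2/a_i^2$. The AM--GM inequality gives $E\le\sum_is_i^{-1}\cdot2\int|\cos a_it|^{s_i}d\mu$. Convexity of $\log\cosh$ gives $\sech u\le e^{-(u-a)\tanh a}\sech a$. So, by Lemma~\ref{lem:student},
\[
2\int|\cos at|^sd\mu\le c_0(s/2)\coth a\le\sqrt{\frac2{\pi s}}\,\coth a .
\]
This proves the upper bound.

For the lower bound, let $F(x)=\sgn(x)(1-e^{-|x|})$. Evaluating both sides for $|x|\le a$ and for $|x|\ge a$ shows that
\[
F(x+a)-F(x-a)\le(e^a-1)\big(e^{-|x+a|}+e^{-|x-a|}\big).
\]
Conditioning on all signs but the $i$th, we get $\E[\varepsilon_iF(S)]\le(e^{a_i}-1)E$. Since $|S|$ and $1-e^{-|S|}$ are positively correlated,
\[
(1-E)\,\E|S|\le\E[SF(S)]\le E\sum_ia_i(e^{a_i}-1).
\]
Now apply the inequality $\E|S|\ge\sigma/\sqrt2$ of \citet{Sz}.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} gives the best possible bounds on the optimal error in terms of the potential. For $\frac32<\Phi<3$, it expresses the worst case as a maximum of finitely many explicit numbers, but it does not locate the potentials at which the maximizing $k$ changes. Our argument also relies on the symmetry of the model, which makes the integrand in \eqref{eq:fourier} a product of cosines.

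\paragraph{Open problem.}
Determine the worst committee of a given potential when the prior on $Y$ is biased.

\appendix
\section*{Appendix: Deferred proofs}

\begin{proof}[Proof of Lemma~\ref{lem:elem}]
With $\rho=\tanh a$, we have $2L=\sum_{j\ge1}\rho^{2j}/j$ and $y=\sum_{j\ge1}\rho^{2j}/(2j-1)$. Hence $N\ge1$, and $N$ is analytic at $L=0$, with $N(0)=1$ and $N'(0)=\frac13$. Put $B=L\coth L-L=2L/(e^{2L}-1)$. Then $y'=1+B/N$, and
\begin{equation}\label{eq:ric}
2LN'=N(2-B-N),\qquad LR'=1-B\ge L-L^2/3 .
\end{equation}
The bounds on $R$ follow from $0\le\log(\sinh L/L)\le L^2/6$.

Let $L\le1$. Differentiating the first equation in \eqref{eq:ric} twice gives
\[
2LN'''+(2+B+2N)N''=-2N'(B'+N')-NB''\le\tfrac12B'^2-NB''.
\]
Now
\[
B''=\frac{2(L\coth L-1)}{\sinh^2L}\ge\frac23\Big(1-\frac{L^2}{15}\Big)\Big(1-\frac{L^2}3\Big)\ge\frac23\Big(1-\frac{2L}5\Big)\ge\frac25 .
\]
Since $B$ decreases and $B'(0)=-1$, it follows that $|B'|\le1-2L/5$, and so $\frac12B'^2<B''\le NB''$. Thus $2LN'''+(2+B+2N)N''<0$ on $[0,1]$. This forces $N''(0)<0$, and it rules out a first zero of $N''$, where we would have $N'''\ge0$. Hence $N''<0$, $N'\le\frac13$ and $N\le1+L/3$. Inserting the last bound into \eqref{eq:ric} gives $N'\ge(2-L)/6$.

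Put $\bar N=1+R/3$. The function $x(1+x/3)/(1+x)$ is increasing, so for $L\le1$,
\[
1-B\ge L\Big(1-\frac L3\Big)\ge\frac{L(1+L/3)}{1+L}\ge\frac{R(1+R/3)}{1+R}.
\]
This rearranges to $2L\bar N'\le\bar N(2-B-\bar N)$. Therefore
\[
2L(N-\bar N)'\ge(N-\bar N)(2-B-N-\bar N),
\]
where the last factor is negative. So $N-\bar N$ is increasing wherever it is negative. As it vanishes at $0$, we conclude that $N\ge\bar N$.

At $L=1$, we have $y=2/N\ge\frac32$ and $2(2L-y)=2y(N-1)\ge R$. For $L\ge1$, the derivative of $2(2L-y)$ is $2(1-B/N)\ge2(1-B)\ge R'$. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
Put $y_1=\theta_1\Phi$ and $y_2=\theta_2\Phi$, and define $y_3$ by $y_1+y_2+2y_3=\Phi$. The remaining experts have potential $2y_3<\frac32$. By \eqref{eq:ends}, their optimal decision errs with probability at most $q(y_3)$, under either value of $Y$. Take the majority of this decision, $X_1$ and $X_2$. With $\rho_i=\tanh\alpha(y_i)$, we obtain
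\[
\err\le\tfrac12-\tfrac14W,\qquad W=\rho_1+\rho_2+\rho_3-\rho_1\rho_2\rho_3 .
\]
We bound the right-hand side for all $(y_1,y_2)$ in the square $[\Phi/4,\Phi/2]^2$.

First, if one variable $y_l\le\frac34$ is held fixed, then $W$ is concave in the other two, $y_i$ and $y_j$. To see this, note that $y=\rho\artanh\rho$ satisfies $dy/d\rho\le2\rho/(1-\rho^2)$ and $d^2y/d\rho^2=2/(1-\rho^2)^2$. With dots denoting derivatives in $y$, it follows that $-\ddot\rho/\dot\rho^2\ge1/(\rho(1-\rho^2))$. The Hessian of $W$ has diagonal entries $(1-\rho_l\rho_j)\ddot\rho_i$ and $(1-\rho_l\rho_i)\ddot\rho_j$, and off-diagonal entry $-\rho_l\dot\rho_i\dot\rho_j$. It is therefore negative semidefinite provided that $1-\rho_l\rho\ge\rho_l\rho(1-\rho^2)$ for all $\rho\in(0,1)$. This holds because $\rho_l<\tanh1<0.8$ and $\rho(2-\rho^2)<1.1$.

Holding $y_3$ fixed, we see that $W$ attains its minimum on the boundary of the square. By symmetry, we need only consider the edges $y_2=\Phi/4$ and $y_1=\Phi/2$. On the first edge $W$ is concave, so only its endpoints matter. At the endpoint $y_1=y_2=y_3=\Phi/4$, we have $\frac12-\frac14W=M_2(\Phi)$. The other endpoint lies on the second edge.

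On the edge $y_1=\Phi/2$, we have $y_2=y_1-2y_3$ and $y_3\le y_1/4$. We claim that
\begin{equation}\label{eq:triangle}
\alpha(y_2)+\alpha(y_3)\ge\alpha(y_1).
\end{equation}
By the addition formula for $\tanh$, this is equivalent to $W\ge2\rho_1$. It thus gives $\frac12-\frac14W\le q(\Phi/2)=M_1(\Phi)$, as required.

The quantity $d\log\phi/d\log a=1+2a/\sinh2a$ decreases, so $\log\alpha$ is convex in $\log y$. Scaling $y_1,y_2,y_3$ up by a common factor therefore cannot increase $(\alpha(y_2)+\alpha(y_3))/\alpha(y_1)$. Hence it suffices to prove \eqref{eq:triangle} for $y_1=\frac32$, in which case $y_2\ge\frac34$ and $y_3\le\frac38$.

Since $\phi(0.98)<\frac34$ and $\phi(1.63)>\frac32$, both $\alpha(y_1)$ and $\alpha(y_2)$ lie in $[0.98,1.63]$. The derivative $\phi'$ is unimodal, because $\phi''=2(1-\phi)\sech^2$, and it exceeds $1.15$ at both ends of this interval. Thus $\alpha(y_1)-\alpha(y_2)\le2y_3/1.15=y_3/0.575$. On the other hand, $0.575\artanh0.575>\frac38$, so $\rho_3<0.575$ and $\alpha(y_3)\ge y_3/0.575$. This proves \eqref{eq:triangle}.
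\end{proof}

\end{document}
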